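\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\logg}{\,\underline{\log}\,}
\newcommand{\xx}{\mathrm{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\Ii}{\mathbf{I}}
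\newcommand{\Nn}{\mathbf{N}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\newcommand{\Gm}{\boldsymbol{\Gamma}}
\newcommand{\Dl}{\boldsymbol{\Delta}}

\title{Matrix Bernstein inequalities with the exact variance\\ for strongly Rayleigh measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bernstein inequality for a sum of Hermitian matrices selected by a strongly Rayleigh measure, such as a determinantal measure or a random spanning tree. As in the independent case, the sub-Gaussian term is $\sigma\sqrt{2\xx}$, where $\sigma^2$ is the norm of the exact variance of the sum. Earlier matrix Bernstein bounds for this class use the variance of independent sampling, and so cannot detect the benefit of repulsion. Here that quantity enters only the second-order term, through the square root of a logarithm. We also give a version in terms of the effective rank, and a version for Hilbert spaces without the logarithm. All constants are explicit.
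\end{abstract}

\section{Introduction}\label{sec:intro}

Random subsets whose points repel each other are a common device for reducing sampling error. They are used in graph sparsification \cite{KyngSong}, Monte Carlo integration \cite{BardenetHardy}, and the construction of coresets \cite{BGST}. The main examples are determinantal measures, weighted random spanning trees, and independent Bernoulli variables conditioned on their sum. All of them are \emph{strongly Rayleigh} \cite{BBL}. For a random vector $X\in\{0,1\}^n$, this means that the polynomial $\E\prod_i w_i^{X_i}$ does not vanish when every $w_i$ lies in the open upper half-plane.

Given such a vector and Hermitian $d\times d$ matrices $\A_1,\dots,\A_n$, put $p_i\coloneqq\E X_i$ and
\begin{equation}\label{def:main}
\Sm\coloneqq\sum_{i=1}^n (X_i-p_i)\A_i,\qquad
\Sg\coloneqq\E\Sm^2,\qquad
\Pp\coloneqq\sum_{i=1}^n p_i\A_i^2 .
\end{equation}
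The matrix $\Sg$ is the variance of the sum. The matrix $\Pp$ is the variance that it would have if the $X_i$ were independent Poisson variables with the same means. Repulsive sampling is useful because $\Sg$ can be far smaller than $\Pp$. In Corollary~\ref{cor:cycle}, for instance, $\Pp$ grows linearly with the sample size while $\Sg$ stays bounded.

We ask whether the matrix Bernstein inequality holds for $\Sm$ with $\norm{\Sg}$ in the sub-Gaussian term. To our knowledge this was open, even for determinantal measures.

\subsection{Related works}

We recall the earlier results, paying attention to the variance parameter that each of them uses. Throughout, $R$ is an upper bound on $\max_i\norm{\A_i}$.

\paragraph{Independent summands and martingales.}
The benchmark is the inequality that Joel Tropp derived from Lieb's concavity theorem.

\begin{proposition}[from Theorem 6.1 in \cite{Tropp12}]\label{prop:tropp}
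If $X_1,\dots,X_n$ are independent and $\sigma^2\coloneqq\norm{\Sg}$, then, with probability at least $1-de^{-\xx}$,
\[
\lmax(\Sm)\le\sigma\sqrt{2\xx}+\tfrac13R\xx .
\]
\end{proposition}

In 2024, Alexey Kroshnin and Alexandra Suvorikova showed that the same leading term survives for unbounded martingale differences.

\begin{proposition}[Theorem 2.1 in \cite{KS}, case $\alpha\ge1$]\label{prop:ks}
Let $\Y_1,\dots,\Y_n$ be Hermitian $d\times d$ martingale differences, and let $U_i$ be the conditional $\psi_\alpha$-Orlicz norm of $\lmax(\Y_i)_+$. Suppose that, almost surely, the predictable quadratic variation has norm at most $\sigma^2$, $\sum_iU_i^2\le U^2$, and $\max_iU_i\le K\le U$. Then, with probability at least $1-de^{-\xx}$,
\[
\lmax\Bigl(\sum_i\Y_i\Bigr)\le\sigma\sqrt{2\xx}+\tfrac34K\xx\,\Bigl(4\max\bigl\{1,\ln\tfrac{eU}{\sigma}\bigr\}\Bigr)^{1/\alpha}.
\]
\end{proposition}

The same paper proves a McDiarmid inequality by averaging the compensator of the exponential supermartingale over all orders in which independent variables can be exposed.

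\paragraph{Negative dependence, scalar case.}
Pemantle and Peres \cite{PP} proved concentration for Lipschitz functions of strongly Rayleigh vectors. Their variance parameter is the expected number of points. For linear statistics of determinantal processes, Jonathan Breuer and Maurice Duits obtained the exact variance up to a constant.

\begin{proposition}[\cite{BD}]\label{prop:bd}
Let $d=1$ and let $X$ be determinantal with an orthogonal projection as its kernel. There is an absolute constant $c>0$ such that, for all $t>0$,
\[
\P(|\Sm|\ge t)\le2\exp\Bigl(-c\min\Bigl\{\frac{t^2}{\Var\Sm},\frac tR\Bigr\}\Bigr).
\]
\end{proposition}

Bardenet, Ghosh, Simon-Onfroy and Tran \cite{BGST} extended this bound to other kernels and to vector-valued statistics, with a prefactor that depends on the dimension. They used it to show that determinantal coresets can be smaller than independent ones.

\paragraph{Negative dependence, matrix case.}
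In 2018, Kyng and Song \cite{KyngSong} proved a matrix Chernoff bound for strongly Rayleigh vectors, with a logarithmic loss in the exponent. Kaufman, Kyng and Sold\`a \cite{KKS} removed the loss. In 2025, Rados{\l}aw Adamczak and Ioannis Kavvadias obtained the Bernstein form.

\begin{proposition}[\cite{AK}]\label{prop:ak}
Let $X$ be strongly Rayleigh and let the $\A_i$ be real symmetric. There is an absolute constant $c>0$ such that, for all $t>0$,
\[
\P(\norm{\Sm}\ge t)\le2d\exp\Bigl(-c\min\Bigl\{\frac{t^2}{\norm{\Pp}},\frac tR\Bigr\}\Bigr).
\]
\end{proposition}

They also observed that, if the number of points is fixed, one may subtract a common matrix from all the $\A_i$. This lowers $\Pp$ to the variance of sampling with replacement.

\paragraph{Other results.}
Nonlinear matrix functions of negatively dependent vectors are treated in \cite{ABY,Kathuria,AP,AK}. Recently, Ercan \cite{Ercan} proved matrix entropy inequalities and sub-Gaussian matrix concentration for all matroids, working in the larger class of strongly log-concave measures. We know of no matrix bound in this literature that is governed by $\Sg$.

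\subsection{Contribution of the current study}

\paragraph{Bound with the ambient dimension.}
Theorem~\ref{thm:main} answers the question above for every strongly Rayleigh measure, with the optimal constant in the leading term. The second-order term carries a factor of order $\sqrt{\ln(\norm{\Pp}/\norm{\Sg})}$. We do not know whether this factor is necessary for noncommuting matrices.

\paragraph{Dimension-free bounds.}
Theorem~\ref{thm:rank} replaces $d$ by the effective rank of $\Sg$. Theorem~\ref{thm:hilbert} treats sums in a Hilbert space and has no logarithmic factor.

\paragraph{Method.}
We use two ideas from \cite{KS}. The first is to average an exponential bound over all orders of exposure, so that only the \emph{sum} over coordinates of the local error terms needs to be controlled. The second is to keep a fine and a crude variance parameter side by side, and to switch between them at a level given by the logarithm of their ratio. In \cite{KS} the switch occurs in the size of an increment. Here it occurs in the time of exposure.

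The difficulty is that the conditional variance of $\Sm$ is random and may increase as coordinates are exposed. We therefore place it inside the exponent. Lemma~\ref{lem:cov} bounds its jump at each coordinate, and these bounds add up to at most twice the conditional variance itself. Averaging over the orders then closes the estimate.

Induction over a random coordinate, with a crude variance term in the exponent, is due to \cite{KKS} and was refined in \cite{AK}; see also \cite{HS} for the scalar setting. Lemma~\ref{lem:cov} rests on the known concavity of the ratio of a hyperbolic polynomial to its derivative \cite{BGLS}.

\subsection*{Organization of the paper}

Section~\ref{sec:main} states the theorems and compares them with the results above. Section~\ref{sec:cor} gives applications. The proofs occupy Section~\ref{sec:proofs}. The Appendix shows that Theorem~\ref{thm:main} does not extend to strongly log-concave measures.

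\subsection*{Accepted notations}

\textbf{\textit{Matrices.}} We write $\HH(d)$ for the Hermitian $d\times d$ matrices, $\preccurlyeq$ for the semidefinite order, and $\norm{\cdot}$ for the operator norm. The effective rank of a nonzero $\Sg\succcurlyeq0$ is $r(\Sg)\coloneqq\tr\Sg/\norm{\Sg}$.

\textbf{\textit{Random vectors.}} A vector $X\in\{0,1\}^n$ is \emph{homogeneous} if $\sum_iX_i$ is constant.

\textbf{\textit{Functions.}} We put $\logg t\coloneqq\max\{1,\ln t\}$ and $\phi(t)\coloneqq e^t-1-t$. The ratio $\phi(t)/t^2$ is increasing on $\R$, and it is at most $1/(2(1-t/3))$ for $0<t<3$.

\section{Main results}\label{sec:main}

In this section $X\in\{0,1\}^n$ is strongly Rayleigh, not necessarily homogeneous. The matrices $\A_i\in\HH(d)$ satisfy $\norm{\A_i}\le R$ with $R>0$, and $\Sm,\Sg,\Pp$ are given by \eqref{def:main}.

\subsection{Bernstein-type bound with ambient dimension $d$}

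\begin{theorem}\label{thm:main}
Let $\sigma,U>0$ satisfy $\norm{\Sg}\le\sigma^2$ and $\norm{\Pp}\le U^2$. Set
\[
z\coloneqq\Bigl(4\logg\frac U\sigma\Bigr)^{1/2}.
\]
Then for every $\xx>0$, with probability at least $1-de^{-\xx}$,
\begin{equation}\label{eq:main}
\lmax(\Sm)\le\sigma\sqrt{2\xx}+18Rz\xx .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof_main}.

\begin{remark}\label{rem:z}
The factor $z$ is controlled by the expected number of points $k\coloneqq\sum_ip_i$, however large $n$ is. Take $U=R\sqrt k$ and $\sigma=\norm{\Sg}^{1/2}+R\sqrt\xx$. Then \eqref{eq:main} gives
\[
\lmax(\Sm)\le\sqrt{2\norm{\Sg}\xx}+38R\xx\,\bigl(\logg\sqrt{k/\xx}\bigr)^{1/2}.
\]
\end{remark}

The bound has two regimes.

\textbf{\textit{Sub-Gaussian.}} If $\xx\ll(\sigma/Rz)^2$, the right-hand side of \eqref{eq:main} is $(1+o(1))\sigma\sqrt{2\xx}$.

\textbf{\textit{Sub-exponential.}} If $\xx\gtrsim(\sigma/Rz)^2$, it is of order $Rz\xx$.

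\subsection{Dimension-free bounds}

\begin{theorem}[Effective rank]\label{thm:rank}
Suppose that $\sigma^2\coloneqq\norm{\Sg}>0$, and set
\[
\bar z\coloneqq\Bigl(2\logg\max\Bigl\{\frac{\norm{\Pp}}{\norm{\Sg}},\frac{\tr\Pp}{\tr\Sg}\Bigr\}\Bigr)^{1/2}.
\]
Then for every $\xx>0$, with probability at least $1-4r(\Sg)e^{-\xx}$,
\[
\lmax(\Sm)\le\sigma\sqrt{2\xx}+18R\bar z\xx .
\]
\end{theorem}

For vectors there is a single good order of exposure, and the logarithm disappears.

\begin{theorem}[Hilbert spaces]\label{thm:hilbert}
Let $u_1,\dots,u_n$ be vectors of norm at most $R$ in a real Hilbert space. Set $S\coloneqq\sum_i(X_i-p_i)u_i$ and $v\coloneqq\E\norm{S}^2$. Then for every $\xx>0$, with probability at least $1-3e^{-\xx}$,
\[
\norm{S}\le\sqrt{2v\xx}+7R\xx .
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof_free}.

\subsection{Comparison with other results}

\paragraph{Independent sums and martingales, Propositions~\ref{prop:tropp} and~\ref{prop:ks}.}
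The leading term and the probability in Theorem~\ref{thm:main} are those of the independent case. Martingale inequalities do not give \eqref{eq:main} directly. They require a bound on the predictable quadratic variation, whereas $\Sg$ is only its expectation.

\paragraph{The bound of Breuer and Duits, Proposition~\ref{prop:bd}.}
Theorem~\ref{thm:hilbert} extends this bound to all strongly Rayleigh measures and all Hilbert spaces, with no dependence on the dimension. Its one-dimensional case and a union bound show that the factor $z$ is not needed when the $\A_i$ commute.

\paragraph{The bound of Adamczak and Kavvadias, Proposition~\ref{prop:ak}.}
By \eqref{eq:laplacian} below, $\Sg\preccurlyeq2\Pp$. We may therefore always take $\sigma=\sqrt2U$, for which $z=2$. This recovers Proposition~\ref{prop:ak}. When $\norm{\Sg}\ll\norm{\Pp}$, the gain can be a power of the sample size (Corollary~\ref{cor:cycle}).

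\paragraph{Strongly log-concave measures.}
Theorem~\ref{thm:main} is false for this larger class, already when $d=1$ (Appendix~\ref{app:example}). Hence it cannot follow from an inequality that holds for the whole class.

\section{Corollaries}\label{sec:cor}

\subsection{Straightforward corollaries}

We keep the assumptions of Theorem~\ref{thm:main}.

\begin{corollary}[Expected norm]
One has $\E\norm{\Sm}^2\ge\norm{\Sg}$ and
\[
\E\norm{\Sm}\le\sigma\sqrt{2\ln(2d)}+18Rz\ln(2d).
\]
\end{corollary}

\begin{proof}
The first claim is Jensen's inequality. For the second, apply \eqref{eq:subgamma} to $\Sm$ and $-\Sm$ to get $e^{\lambda\E\norm{\Sm}}\le2de^{\psi(\lambda)}$. Then use \eqref{eq:opt} with $\xx=\ln(2d)$.
\end{proof}

\begin{corollary}[Repeated sampling]\label{cor:rep}
Let $\Sm_1,\dots,\Sm_N$ be independent copies of $\Sm$. With probability at least $1-de^{-\xx}$,
\[
\lmax\Bigl(\frac1N\sum_{j=1}^N\Sm_j\Bigr)\le\sigma\sqrt{\frac{2\xx}N}+18Rz\frac{\xx}N .
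\]
\end{corollary}

\begin{proof}
Independent strongly Rayleigh vectors form a strongly Rayleigh vector. Both $\sigma^2$ and $U^2$ are multiplied by $N$, so $z$ does not change.
\end{proof}

Take $d=1$ and $\sigma^2=\Var\Sm>0$ in Corollary~\ref{cor:rep}, and let first $N$ and then $\xx$ tend to infinity. The central limit theorem shows that the leading term cannot be multiplied by a constant smaller than one, whatever the law of $X$.

\subsection{Determinantal measures}

Let $K$ be a Hermitian $n\times n$ matrix with $0\preccurlyeq K\preccurlyeq I$. The vector $X$ is determinantal with kernel $K$ if $\E\prod_{i\in J}X_i=\det(K_{ij})_{i,j\in J}$ for every set $J$. Such vectors are strongly Rayleigh \cite{BBL}. Weighted spanning trees are the case in which $K$ is the transfer current projection \cite{BP}.

\begin{corollary}\label{cor:dpp}
For a determinantal vector, Theorems~\ref{thm:main} and~\ref{thm:rank} hold with
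\[
\Sg=\frac12\sum_{i,j}|K_{ij}|^2(\A_i-\A_j)^2+\sum_i(K-K^2)_{ii}\A_i^2 .
\]
\end{corollary}

\begin{proof}
The definition gives
\begin{equation}\label{eq:dppvar}
\Sg=\sum_iK_{ii}\A_i^2-\sum_{i,j}|K_{ij}|^2\A_i\A_j .
\end{equation}
It remains to use $\sum_j|K_{ij}|^2=(K^2)_{ii}$.
\end{proof}

For a projection kernel, only the differences between matrices at correlated sites contribute to $\Sg$. The next example shows how much this can matter.

\begin{corollary}[Quadrature on a cycle]\label{cor:cycle}
Let $1\le k\le n/2$, $\omega\coloneqq e^{2\pi\mathrm i/n}$, and let $X$ be determinantal on $\mathbb Z/n\mathbb Z$ with kernel $K_{jl}=\frac1n\sum_{q=0}^{k-1}\omega^{q(j-l)}$. Suppose that $\norm{\A_j}\le R$ and $\norm{\A_{j+1}-\A_j}\le L/n$ for all $j$, where $L>0$. Then, with probability at least $1-2de^{-\xx}$,
\[
\norm[\Big]{\frac1k\sum_jX_j\A_j-\frac1n\sum_j\A_j}
\le\frac{\sqrt{RL\xx/2}+36R\xx\bigl(\logg\sqrt{4kR/L}\bigr)^{1/2}}{k}.
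\]
\end{corollary}

For fixed $R,L,\xx$ the error is of order $\sqrt{\ln k}/k$, whereas Proposition~\ref{prop:ak} gives $1/\sqrt k$.

\begin{proof}
Write $\A_j=\sum_q\widehat\A_q\omega^{qj}$, and let $|q|$ be the distance from $q$ to $0$ on the cycle. Since $|K_{jl}|^2=n^{-2}\sum_q(k-|q|)_+\omega^{q(j-l)}$, formula \eqref{eq:dppvar} becomes
\[
\Sg=\sum_q\min\{|q|,k\}\,\widehat\A_q^*\widehat\A_q .
\]
By Parseval's identity and the bound $|\omega^q-1|\ge4|q|/n$,
\[
\sum_q\widehat\A_q^*\widehat\A_q\preccurlyeq R^2\Ii,\qquad
\sum_q|q|^2\widehat\A_q^*\widehat\A_q\preccurlyeq\frac{L^2}{16}\Ii .
\]
As $|q|\le\frac L{8R}+\frac{2R}L|q|^2$, we get $\norm{\Sg}\le RL/4$. Apply Theorem~\ref{thm:main} to $\pm\Sm$ with $\sigma^2=RL/4$ and $U^2=kR^2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Exposing one coordinate}

We use the following standard facts.

\begin{proposition}[\cite{BBL}]\label{prop:bbl}
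Let $X\in\{0,1\}^n$ be strongly Rayleigh.
\begin{enumerate}
\item[(i)] The vector $(1-X_i)_i$ is strongly Rayleigh. So is $(X_j)_{j\ne\ell}$ conditionally on any possible value of $X_\ell$.
\item[(ii)] $\Cov(X_i,X_j)\le0$ for $i\ne j$.
\item[(iii)] $X$ has the law of the first $n$ coordinates of a homogeneous strongly Rayleigh vector in $\{0,1\}^{2n}$.
\end{enumerate}
\end{proposition}

If we give zero coefficients to the extra coordinates in (iii), the quantities in \eqref{def:main} do not change. From now on we therefore assume that $X$ is homogeneous.

Put $D_\ell\coloneqq\Var X_\ell$, and $s_{\ell j}\coloneqq-\Cov(X_\ell,X_j)\ge0$ for $j\ne\ell$. Homogeneity gives $\sum_{j\ne\ell}s_{\ell j}=D_\ell$. Consequently,
\begin{equation}\label{eq:laplacian}
\Sg=\frac12\sum_\ell\sum_{j\ne\ell}s_{\ell j}(\A_\ell-\A_j)^2
\preccurlyeq2\sum_jD_j\A_j^2\preccurlyeq2\Pp .
\end{equation}
Let $\xi_\ell\coloneqq X_\ell-p_\ell$. If $D_\ell>0$, then $a_{\ell j}\coloneqq s_{\ell j}/D_\ell$, $j\ne\ell$, is a probability vector. Every function of $X_\ell$ is affine, so
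\begin{equation}\label{eq:regression}
\E[X_j\mid X_\ell]=p_j-\xi_\ell a_{\ell j},\qquad j\ne\ell .
\end{equation}
The next lemma says that the same vector also controls the change of the covariance.

\begin{lemma}\label{lem:cov}
Let $D_\ell>0$ and $a\coloneqq(a_{\ell j})_{j\ne\ell}$. Let $C^0$ and $C^1$ be the covariance matrices of $(X_j)_{j\ne\ell}$ given $X_\ell=0$ and $X_\ell=1$, respectively. Then
\[
\pm(C^1-C^0)\preccurlyeq\diag(a)-aa^{\top}.
\]
\end{lemma}

\begin{proof}
Write the generating polynomial of $X$ as $g_0+w_\ell g_1$, where $g_0$ and $g_1$ depend on the other variables. Up to positive factors, these are the generating polynomials of the two conditional laws. They are homogeneous, and $\deg g_0=\deg g_1+1$. Fix $y\in\R^{n-1}$ and put
\[
f(t)\coloneqq\frac{g_0(\mathbf 1+ty)}{g_1(\mathbf 1+ty)},\qquad
F(s)\coloneqq\frac{g_0(s\mathbf 1+y)}{g_1(s\mathbf 1+y)}=sf(1/s).
\]

Let $\operatorname{Im}s>0$. Then $g_1(s\mathbf 1+y)\ne0$ by Proposition~\ref{prop:bbl}(i). The generating polynomial of $X$ vanishes when $w_\ell=-F(s)$ and the other variables equal $s\mathbf 1+y$. Hence $\operatorname{Im}F(s)\ge0$. A real rational function with this property has the form
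\[
F(s)=\alpha s+\beta-\sum_r\frac{\kappa_r}{s-s_r},\qquad \kappa_r\ge0,\quad s_r\in\R .
\]
On the other hand, $F(s)=f(0)s+f'(0)+f''(0)/(2s)+O(s^{-2})$ at infinity. Thus $f''(0)=-2\sum_r\kappa_r\le0$.

The function $\theta\mapsto\ln g_0(e^\theta)-\ln g_1(e^\theta)$ has Hessian $C^0-C^1$ at the origin, and gradient $a$ by \eqref{eq:regression}. Substituting $\theta_j=\ln(1+ty_j)$ gives
\[
\frac{f''(0)}{f(0)}=y^\top(C^0-C^1)y-\sum_ja_jy_j^2+\Bigl(\sum_ja_jy_j\Bigr)^2 .
\]
Since $f(0)>0$, we obtain $C^0-C^1\preccurlyeq\diag(a)-aa^\top$. Passing to the vector $(1-X_i)_i$ preserves $a$ and exchanges $C^0$ with $C^1$, which gives the other inequality.
\end{proof}

Let $\Sg^{(\ell)}$ and $\Pp^{(\ell)}$ be the matrices \eqref{def:main} for the conditional law of $(X_j)_{j\ne\ell}$ given $X_\ell$. They are functions of $X_\ell$. For $D_\ell>0$ define, with all indices different from $\ell$,
\begin{align*}
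\B_\ell&\coloneqq\A_\ell-\sum_ja_{\ell j}\A_j,&
\G_\ell&\coloneqq\sum_ja_{\ell j}\A_j^2,\\
\Dl_\ell&\coloneqq\sum_{i,j}(C^1-C^0)_{ij}\A_i\A_j,&
\Gm_\ell&\coloneqq\G_\ell-\Bigl(\sum_ja_{\ell j}\A_j\Bigr)^2 .
\end{align*}
If $D_\ell=0$, let these four matrices be zero. Finally, put $\Gm\coloneqq\sum_\ell D_\ell\Gm_\ell$.

\begin{lemma}\label{lem:one}
Suppose that $\norm{\A_i}\le1$ for all $i$. Then, for every $\ell$,
\begin{gather}
\E[\Sm\mid X_\ell]=\xi_\ell\B_\ell,\qquad
\Sg^{(\ell)}=\Sg-D_\ell\B_\ell^2+\xi_\ell\Dl_\ell,\qquad
\Pp^{(\ell)}=\Pp-p_\ell\A_\ell^2-\xi_\ell\G_\ell,\label{eq:updates}\\
\norm{\B_\ell}\le2,\qquad
\Dl_\ell^2\preccurlyeq\Gm_\ell\preccurlyeq\G_\ell\preccurlyeq\Ii .\label{eq:local}
\end{gather}
Moreover,
\begin{equation}\label{eq:sums}
\Gm\preccurlyeq2\Sg,\qquad \Gm\preccurlyeq\sum_\ell D_\ell\G_\ell\preccurlyeq\Pp .
\end{equation}
\end{lemma}

\begin{proof}
If $D_\ell=0$, then $\xi_\ell=0$, and \eqref{eq:updates} and \eqref{eq:local} are immediate. Let $D_\ell>0$. The first and third identities in \eqref{eq:updates} follow from \eqref{eq:regression}. By the law of total variance, $\E\Sg^{(\ell)}=\Sg-D_\ell\B_\ell^2$. The two values of $\Sg^{(\ell)}$ differ by $\Dl_\ell$, which gives the second identity.

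If $T$ is a real positive semidefinite matrix, then $\sum_{i,j}T_{ij}\A_i\A_j$ is a sum of squares of Hermitian matrices. Lemma~\ref{lem:cov} therefore yields $\pm\Dl_\ell\preccurlyeq\Gm_\ell$. So $\Dl_\ell=\Gm_\ell^{1/2}\Y\Gm_\ell^{1/2}$ for a Hermitian $\Y$ with $\norm{\Y}\le1$. Clearly $\norm{\B_\ell}\le2$ and $\Gm_\ell\preccurlyeq\G_\ell\preccurlyeq\Ii$. Hence
\[
\Dl_\ell^2=\Gm_\ell^{1/2}\Y\Gm_\ell\Y\Gm_\ell^{1/2}\preccurlyeq\Gm_\ell .
\]

Finally, $\Gm_\ell=\sum_ja_{\ell j}(\A_j-\A_\ell)^2-\B_\ell^2$. Multiplying by $D_\ell$, summing, and using \eqref{eq:laplacian} gives $\Gm\preccurlyeq2\Sg$. By the symmetry of $s_{\ell j}$, we have $\sum_\ell D_\ell\G_\ell=\sum_jD_j\A_j^2\preccurlyeq\Pp$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

We need the following consequence of Lieb's theorem \cite{Lieb}.

\begin{proposition}[Corollary 3.3 in \cite{Tropp12}]\label{prop:lieb}
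For a fixed $\Hh\in\HH(d)$ and a bounded random $\Y\in\HH(d)$,
\[
\E\tr e^{\Hh+\Y}\le\tr\exp\bigl(\Hh+\ln\E e^{\Y}\bigr).
\]
\end{proposition}

Since $\ln t\le t-1$ and the trace exponential is monotone, this implies
\begin{equation}\label{eq:lieb}
\E\tr e^{\Hh+\Y}\le\tr\exp\bigl(\Hh+\E e^{\Y}-\Ii\bigr).
\end{equation}
We also use the operator convexity of the square: for Hermitian $\Y,\Z$ and $0<\eps<1$,
\begin{equation}\label{eq:square}
(\Y+\Z)^2\preccurlyeq\frac{\Y^2}{1-\eps}+\frac{\Z^2}{\eps}.
\end{equation}

The next lemma performs one step of the averaging over orders.

\begin{lemma}\label{lem:step}
Let $X\in\{0,1\}^m$ be homogeneous and strongly Rayleigh, and let $\norm{\A_i}\le1$ for all $i$. Fix $0<\lambda\le\eps\le\frac1{16}$ and set
\begin{equation}\label{def:c0}
c_0\coloneqq\frac{\lambda^2}{2(1-\eps)^2},\qquad\eta\coloneqq\frac{5\lambda^4}{4\eps}.
\end{equation}
If $c_0\le c\le\lambda^2$ and $0\le\gamma\le\lambda^2$, then for every $\Hh\in\HH(d)$
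\[
\frac1m\sum_{\ell=1}^m\E\tr\exp\bigl(\Hh+\lambda\xi_\ell\B_\ell+c\Sg^{(\ell)}+\gamma\Pp^{(\ell)}\bigr)
\le\tr\exp\Bigl(\Hh+c\Sg+\gamma\Pp+\frac1m\Bigl(\eta\Gm-\frac\gamma2\Pp\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\Hh'\coloneqq\Hh+c\Sg+\gamma\Pp$ and $\Y_\ell\coloneqq\lambda\B_\ell+c\Dl_\ell-\gamma\G_\ell$. By \eqref{eq:updates}, the exponent in the $\ell$th term is
\[
\Hh'-cD_\ell\B_\ell^2-\gamma p_\ell\A_\ell^2+\xi_\ell\Y_\ell .
\]

\paragraph{Averaging over the value of $X_\ell$.}
By \eqref{eq:local}, $\norm{\xi_\ell\Y_\ell}\le2\lambda+2\lambda^2\le3\eps$. Since $\E\xi_\ell=0$, the monotonicity of $\phi(t)/t^2$ gives
\[
\E e^{\xi_\ell\Y_\ell}-\Ii\preccurlyeq\frac{\phi(3\eps)}{(3\eps)^2}D_\ell\Y_\ell^2\preccurlyeq\frac{D_\ell\Y_\ell^2}{2(1-\eps)} .
\]
Using \eqref{eq:square} twice, and then \eqref{eq:local},
\[
\Y_\ell^2\preccurlyeq\frac{\lambda^2\B_\ell^2}{1-\eps}+\frac2\eps\bigl(c^2\Dl_\ell^2+\gamma^2\G_\ell^2\bigr)
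\preccurlyeq\frac{\lambda^2\B_\ell^2}{1-\eps}+\frac2\eps\bigl(\lambda^4\Gm_\ell+\gamma^2\G_\ell\bigr).
\]
Thus
\[
\E e^{\xi_\ell\Y_\ell}-\Ii\preccurlyeq c_0D_\ell\B_\ell^2+\Nn_\ell,\qquad
\Nn_\ell\coloneqq\frac{D_\ell(\lambda^4\Gm_\ell+\gamma^2\G_\ell)}{\eps(1-\eps)}\succcurlyeq0 .
\]
As $c\ge c_0$, inequality \eqref{eq:lieb} bounds the $\ell$th term by $\tr e^{\Hh'+\Z_\ell}$, where $\Z_\ell\coloneqq\Nn_\ell-\gamma p_\ell\A_\ell^2$.

\paragraph{Averaging over $\ell$.}
We have $\norm{\gamma p_\ell\A_\ell^2}\le\lambda^2\le\frac1{256}$. Since $D_\ell\le\frac14$, also $\norm{\Nn_\ell}\le\lambda^3\le\frac1{256}$. The bound $e^t-1\le t+t^2$ for $|t|\le1$ and \eqref{eq:square} now give
\[
e^{\Z_\ell}-\Ii\preccurlyeq\Z_\ell+2\Nn_\ell^2+2(\gamma p_\ell\A_\ell^2)^2
\preccurlyeq\frac{129}{128}\Nn_\ell-\frac{127}{128}\gamma p_\ell\A_\ell^2 .
\]
Sum over $\ell$ and use \eqref{eq:sums}. Since $\frac{129}{128}\cdot\frac{16}{15}\le\frac54$ and $\gamma/\eps\le\frac1{16}$,
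\[
\sum_\ell(e^{\Z_\ell}-\Ii)\preccurlyeq\frac5{4\eps}\bigl(\lambda^4\Gm+\gamma^2\Pp\bigr)-\frac{127}{128}\gamma\Pp
\preccurlyeq\eta\Gm-\frac\gamma2\Pp .
\]
It remains to apply \eqref{eq:lieb} to $\Z_\ell$, with $\ell$ uniformly distributed.
\end{proof}

By \eqref{eq:sums}, the error $\eta\Gm$ can be charged either to $\Sg$ or to $\Pp$. We charge it to $\Sg$ until a fraction of about $e^{-z^2}$ of the coordinates remains, and to $\Pp$ afterwards. This gives the following master bound.

\begin{proposition}\label{prop:master}
Let $X$ be strongly Rayleigh and $\norm{\A_i}\le R$ for all $i$. Let $z\ge1$ and $\lambda>0$ satisfy $\eps\coloneqq\lambda Rz\le\frac1{16}$. Then for every $\Hh\in\HH(d)$
\[
\E\tr e^{\Hh+\lambda\Sm}\le\tr e^{\Hh+\W},\qquad
\W\coloneqq\frac{\lambda^2}2\Bigl((1+13\eps)\Sg+5\eps e^{-z^2/2}\Pp\Bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $X$ is homogeneous and, by rescaling, that $R=1$. Then $\lambda\le\eps$, and the constant in \eqref{def:c0} is $\eta=\frac54\lambda^2\eps/z^2$.

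\paragraph{Choice of the weights.}
After appending coordinates that vanish identically, we may assume that $\sum_{m=1}^n1/m\ge z^2$. Let $m_0\ge0$ be the largest integer for which
\[
h\coloneqq\sum_{m=m_0+1}^n\frac1m\ge z^2 .
\]
Then $h\le z^2+1\le2z^2$. Define
\begin{align*}
c_m&\coloneqq c_0,&\gamma_m&\coloneqq2\eta&&\text{for }0\le m\le m_0,\\
c_m&\coloneqq c_{m-1}+\frac{2\eta}m,&\gamma_m&\coloneqq\Bigl(1-\frac1{2m}\Bigr)\gamma_{m-1}&&\text{for }m_0<m\le n .
\end{align*}
Since $(1-\eps)^{-2}\le1+3\eps$,
\begin{equation}\label{eq:weights}
c_n\le c_0+4\eta z^2\le\frac{\lambda^2}2(1+13\eps),\qquad
\gamma_n\le2\eta e^{-h/2}\le\frac52\lambda^2\eps e^{-z^2/2}.
\end{equation}
In particular, $c_0\le c_m\le\lambda^2$ and $0\le\gamma_m\le2\eta\le\lambda^2$ for all $m$.

\paragraph{Induction.}
We claim that for $0\le m\le n$
\begin{equation}\label{eq:induction}
\E\tr e^{\Hh+\lambda\Sm}\le\tr\exp(\Hh+c_m\Sg+\gamma_m\Pp)
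\end{equation}
for every homogeneous strongly Rayleigh vector with $m$ coordinates, all Hermitian coefficients of norm at most one, and all $\Hh$. The case $m=0$ is trivial.

Let $m\ge1$ and fix $\ell$. Given $X_\ell$, the other coordinates form a homogeneous strongly Rayleigh vector, and their centered sum is $\Sm-\xi_\ell\B_\ell$. Apply the induction hypothesis conditionally, with $\Hh+\lambda\xi_\ell\B_\ell$ in place of $\Hh$:
\[
\E\tr e^{\Hh+\lambda\Sm}\le\E\tr\exp\bigl(\Hh+\lambda\xi_\ell\B_\ell+c_{m-1}\Sg^{(\ell)}+\gamma_{m-1}\Pp^{(\ell)}\bigr).
\]
The left-hand side does not depend on $\ell$. Averaging over $\ell$ and using Lemma~\ref{lem:step}, we obtain
\[
\E\tr e^{\Hh+\lambda\Sm}\le\tr\exp\Bigl(\Hh+c_{m-1}\Sg+\gamma_{m-1}\Pp+\frac1m\Bigl(\eta\Gm-\frac{\gamma_{m-1}}2\Pp\Bigr)\Bigr).
\]
If $m\le m_0$, then $\gamma_{m-1}=2\eta$, and \eqref{eq:induction} follows from $\Gm\preccurlyeq\Pp$. If $m>m_0$, it follows from $\Gm\preccurlyeq2\Sg$ and the definition of $c_m$ and $\gamma_m$.

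The case $m=n$ of \eqref{eq:induction}, together with \eqref{eq:weights}, proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M\coloneqq18Rz$ and let $0<\lambda<1/M$, so that Proposition~\ref{prop:master} applies. The choice of $z$ gives $e^{-z^2/2}U^2\le\sigma^2$. Hence
\begin{equation}\label{eq:W}
\norm{\W}\le\frac{\lambda^2\sigma^2}2(1+M\lambda)\le\psi(\lambda)\coloneqq\frac{\lambda^2\sigma^2}{2(1-M\lambda)} .
\end{equation}
Taking $\Hh=0$, we get
\begin{equation}\label{eq:subgamma}
\E\tr e^{\lambda\Sm}\le de^{\psi(\lambda)} .
\end{equation}
For $\lambda=\sqrt{2\xx}/(\sigma+M\sqrt{2\xx})$, a direct computation gives
\begin{equation}\label{eq:opt}
\frac{\psi(\lambda)+\xx}{\lambda}=\sigma\sqrt{2\xx}+M\xx .
\end{equation}
Since $e^{\lambda\lmax(\Sm)}\le\tr e^{\lambda\Sm}$, Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:rank} and~\ref{thm:hilbert}}\label{sec:proof_free}

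\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We replace the exponential by $\phi$, as in \cite{Minsker} and \cite[Chapter 7]{Tropp15}. For $\xx<1$ there is nothing to prove, since $4r(\Sg)e^{-\xx}>1$. Let $\xx\ge1$, and define $\W,M,\psi,\lambda$ as above with $\bar z$ in place of $z$.

By the choice of $\bar z$, the bound \eqref{eq:W} still holds, and so does $\tr\W\le r(\Sg)\psi(\lambda)$. The function $(e^t-1)/t$ is increasing and $\E\Sm=0$. Hence Proposition~\ref{prop:master} gives
\[
\E\tr\phi(\lambda\Sm)\le\tr(e^{\W}-\Ii)\le\frac{e^{\psi(\lambda)}-1}{\psi(\lambda)}\tr\W\le r(\Sg)e^{\psi(\lambda)} .
\]
The function $\phi$ is nonnegative and increases on $[0,\infty)$. Also, $\phi(t)\ge(1-2/e)e^t\ge e^t/4$ for $t\ge1$. Therefore
\[
\P\bigl(\lambda\lmax(\Sm)\ge\psi(\lambda)+\xx\bigr)\le\frac{r(\Sg)e^{\psi(\lambda)}}{\phi(\psi(\lambda)+\xx)}\le4r(\Sg)e^{-\xx},
\]
and the claim follows from \eqref{eq:opt}.
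\end{proof}

For the last theorem we use the Bennett inequality of Pinelis, in its Bernstein form.

\begin{proposition}[from Theorem 3.4 in \cite{Pinelis}]\label{prop:pinelis}
Let $y_1,\dots,y_n$ be martingale differences in a Hilbert space, with respect to a filtration $(\mathcal F_\ell)$. Suppose that $\norm{y_\ell}\le K$ and $\sum_\ell\E[\norm{y_\ell}^2\mid\mathcal F_{\ell-1}]\le w^2$ almost surely. Then $\norm{\sum_\ell y_\ell}\le w\sqrt{2\xx}+K\xx/3$ with probability at least $1-2e^{-\xx}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
As before, we may assume that $X$ is homogeneous. Relabel the coordinates so that $\norm{u_1}\ge\dots\ge\norm{u_n}$, and let $\mathcal F_\ell$ be generated by $X_1,\dots,X_\ell$. In this proof $D_\ell$, $\xi_\ell$ and $a_{\ell j}$ refer to the conditional law of $(X_\ell,\dots,X_n)$ given $\mathcal F_{\ell-1}$. Put
\[
b_\ell\coloneqq\sum_{j>\ell}a_{\ell j}(u_\ell-u_j),\qquad Q\coloneqq\sum_\ell D_\ell\norm{b_\ell}^2,
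\]
with $b_\ell=0$ if $D_\ell=0$. By \eqref{eq:regression}, $S=\sum_\ell\xi_\ell b_\ell$. This is a sum of martingale differences of norm at most $2R$, with predictable quadratic variation $Q$.

\paragraph{Jumps of the conditional variance.}
Let $v_\ell\coloneqq\E[\norm{S-\E[S\mid\mathcal F_\ell]}^2\mid\mathcal F_\ell]$, so that $v_0=v$ and $v_n=0$. As in \eqref{eq:updates},
\[
v_\ell=v_{\ell-1}-D_\ell\norm{b_\ell}^2+\xi_\ell\delta_\ell,
\]
where $\delta_\ell$ is predictable and is taken to be zero if $D_\ell=0$. Summing over $\ell$ gives $Q-v=\sum_\ell\xi_\ell\delta_\ell$.

Suppose that $D_\ell>0$. Pairing the inequality of Lemma~\ref{lem:cov} with the Gram matrix of $(u_j)_{j>\ell}$ yields
\[
|\delta_\ell|\le\sum_{j>\ell}a_{\ell j}\norm{u_j}^2-\norm[\Big]{\sum_{j>\ell}a_{\ell j}u_j}^2
\le\min\Bigl\{R^2,\ \sum_{j>\ell}a_{\ell j}\norm{u_\ell-u_j}^2\Bigr\}.
\]
For $j>\ell$, the chosen order gives $\norm{u_\ell-u_j}^2\le2\langle u_\ell,u_\ell-u_j\rangle$. Hence
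\[
|\delta_\ell|\le2\langle u_\ell,b_\ell\rangle\le2R\norm{b_\ell}.
\]

\paragraph{A bound on $Q$.}
Let $0<\theta<1$ and $t\coloneqq\theta/(4R^2)$. Since $|t\xi_\ell\delta_\ell|\le1$,
\[
\E[e^{t\xi_\ell\delta_\ell}\mid\mathcal F_{\ell-1}]\le1+t^2D_\ell\delta_\ell^2\le\exp\bigl(t\theta D_\ell\norm{b_\ell}^2\bigr).
\]
Therefore $\E\exp\bigl(t(Q-v)-t\theta Q\bigr)\le1$. So, with probability at least $1-e^{-\xx}$,
\[
Q\le\frac{v+\xx/t}{1-\theta}=\frac{v+4R^2\xx}{1-\theta}+\frac{4R^2\xx}{\theta}.
\]
For the best deterministic $\theta$, the right-hand side equals $\bigl(\sqrt{v+4R^2\xx}+2R\sqrt\xx\bigr)^2$. This is at most $w^2$, where $w\coloneqq\sqrt v+4R\sqrt\xx$.

\paragraph{Conclusion.}
Apply Proposition~\ref{prop:pinelis} to the martingale stopped just before its predictable quadratic variation exceeds $w^2$. On the event $\{Q\le w^2\}$ it is never stopped. Thus, with probability at least $1-3e^{-\xx}$,
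\[
\norm{S}\le w\sqrt{2\xx}+\tfrac23R\xx=\sqrt{2v\xx}+\bigl(4\sqrt2+\tfrac23\bigr)R\xx\le\sqrt{2v\xx}+7R\xx .\qedhere
\]
\end{proof}

\appendix

\section{A strongly log-concave counterexample}\label{app:example}

Let $s$ be a large even integer and $k\coloneqq2s^4$. Draw an integer $J\in[-k/2,k/2]$ with $\P(J=j)$ proportional to
\[
\binom{k}{k/2+j}e^{-|j|/s}.
\]
Take two blocks of $k$ coordinates each. Choose $k/2+J$ coordinates uniformly from the first block and, independently, $k/2-J$ coordinates uniformly from the second. Let $X$ be the indicator of the chosen set.

The generating polynomial of $X$ is the polarization of a homogeneous bivariate polynomial whose coefficients are positive and ultra log-concave. Such bivariate polynomials are Lorentzian, polarization preserves this property, and Lorentzian polynomials are strongly log-concave \cite{BH}. So the law of $X$ is strongly log-concave.

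Let $d=1$, with $\A_i=1$ on the first block and $\A_i=0$ on the second. Then $\Sm=J$, $\Pp=k/2$, and we can take $R=1$. For $0\le j\le k/2$,
\[
1\ \ge\ \binom{k}{k/2+j}\Big/\binom{k}{k/2}=\prod_{i=1}^{j}\Bigl(1-\frac{2i-1}{k/2+i}\Bigr)\ \ge\ 1-\frac{2j^2}{k},
\]
and the right-hand side is at least $3/4$ when $j\le s^2/2$. Since $\sum_{j\in\mathbb Z}e^{-|j|/s}\le3s$, it follows that
\[
\E J^2\le Cs^2,\qquad\P(J=s^2/2)\ge\frac{e^{-s/2}}{4s},
\]
where $C$ is an absolute constant.

Now take $\sigma^2=Cs^2$, $U^2=k/2$ and $\xx=s$. Then $z=O(\sqrt{\ln s})$, and the right-hand side of \eqref{eq:main} is $O(s^{3/2})$. For large $s$ it is smaller than $s^2/2$, so $J$ exceeds it with probability greater than $e^{-s}$. Thus the conclusion of Theorem~\ref{thm:main} fails for this measure.

\end{document}
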